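\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\bphi}{{\boldsymbol \phi}}
\newcommand{\bpsi}{{\boldsymbol \psi}}
\newcommand{\bomega}{{\boldsymbol \omega}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bp}{\bar{\partial}}
\newcommand{\dd}{\sqrt{-1}\partial \bar{\partial}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
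\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[The coupled Ricci iteration by smooth methods]{Convergence of the coupled Ricci iteration by smooth methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takahashi's theorems on coupled K\"ahler-Einstein (CKE) metrics. The coupled Ricci iteration converges smoothly when the first Chern class is negative, and on CKE Fano manifolds with discrete automorphism group. On any Fano manifold, a CKE metric exists exactly when the Ding functional is coercive modulo automorphisms. We derive coercivity from a Poincar\'e inequality by rescaling. This removes the need for finite energy potentials, for regularity and uniqueness theorems for weak minimizers, and for reductivity of the automorphism group.
\end{abstract}

\maketitle

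\section{Introduction}

Consider a compact connected K\"ahler manifold $X$ of dimension $n$, a sign $\lambda=\pm1$, and a \emph{decomposition} $2\pi\lambda c_1(X)=\Omega_1+\dots+\Omega_k$ into K\"ahler classes. Following Hultgren and Witt Nystr\"om \cite{HN19}, a tuple of K\"ahler metrics $\omega_i\in\Omega_i$ is called \emph{coupled K\"ahler-Einstein} (CKE) if
\[
\Ric(\omega_i)=\lambda\sum_{j=1}^k\omega_j,\qquad i=1,\dots,k.
\]
They proved existence and uniqueness for $\lambda=-1$ by a variational method, and uniqueness up to automorphisms for $\lambda=1$. Pingali \cite{Pin18} treated the system by the continuity method.

Takahashi \cite{Tak19}, building on Rubinstein's Ricci iteration \cite{Rub08}, proposed to solve the $k$ equations one at a time. Starting from any tuple $\bomega_0=(\omega_{0,i})$ of K\"ahler metrics in these classes, his \emph{coupled Ricci iteration} $\bomega_\ell=(\omega_{\ell,i})$ is given by
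\begin{equation}\label{CRI}
\Ric(\omega_{\ell+1,i})=\lambda\Big(\sum_{j\leq i}\omega_{\ell+1,j}+\sum_{j>i}\omega_{\ell,j}\Big),\qquad \omega_{\ell+1,i}\in\Omega_i.
\end{equation}
Each step is a twisted K\"ahler-Einstein equation for one metric. We call the iteration \emph{well defined} if each step has exactly one solution. Our purpose is to give a simpler proof of the three theorems of \cite{Tak19}.

\begin{thm}\label{NFC}
Suppose $c_1(X)<0$. For every decomposition of $-2\pi c_1(X)$ and every $\bomega_0$, the iteration \eqref{CRI} is well defined and converges in $C^\infty$ to the unique CKE metric.
\end{thm}

For $\lambda=1$, existence is governed by the Ding functional $\bD$ and by the infimum $\bJ_G$ of Aubin's functional over orbits of $G=\Aut_0(X)$. Both are recalled in Section \ref{EF}.

\begin{thm}\label{COE}
Suppose $c_1(X)>0$. A decomposition of $2\pi c_1(X)$ admits a CKE metric if and only if $\bD\geq\delta\bJ_G-C$ for some $\delta,C>0$.
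\end{thm}

\begin{thm}\label{PFC}
Suppose that $c_1(X)>0$, that $\Aut(X)$ is discrete, and that the decomposition admits a CKE metric. For every $\bomega_0$, the iteration \eqref{CRI} is well defined and converges in $C^\infty$ to this metric.
\end{thm}

The main difficulty is to pass from existence to coercivity. In \cite{Tak19} this is done by verifying the seven hypotheses of the Darvas-Rubinstein principle \cite{DR17} on the $d_1$-completion of the space of potentials. The verification uses the regularity and uniqueness of finite energy minimizers \cite{HN19}, hence the equality case of Berndtsson's theorem \cite{Ber15}, and also a Matsushima type theorem. The later accounts known to us follow the same route \cite[Proposition 8.3]{FH24} or quote the result \cite{AN26}. Streamlined forms of the principle \cite{BBJ21,BJ25} still require uniqueness of minimizers in the completion.

We argue instead from the second variation. If a sequence of potentials approaches a CKE metric and violates $\bD-\bD(\mathrm{CKE})\geq\delta\bJ_G$ with $\delta\to0$, then after rescaling it converges to an extremal function of a Poincar\'e inequality. Such a function comes from a holomorphic vector field, and the flow of this field gives a contradiction. This is the scheme used by Bianchi and Egnell \cite{BE91} for the Sobolev inequality. An apparent obstacle is that the Monge-Amp\`ere energy has no second order expansion in $W^{1,2}$. However, only a one-sided bound is needed, and it follows from the positivity of Aubin's functional with a moving base point. Convexity then makes the inequality global, as in \cite{DR17}. The outcome, Proposition \ref{key}, has no additive error. It therefore gives at once coercivity, uniqueness of the CKE metric, and uniqueness and strict monotonicity for each step of \eqref{CRI}.

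The other ingredient is a smoothing estimate for the Calabi-Yau equation. It produces smooth minimizers, and it bounds the iteration for both signs of $\lambda$. We need neither continuity of the iteration map nor Green function bounds along the iteration.

Besides standard elliptic theory, we quote the theorems of Aubin and Yau with their usual a priori estimates, the positivity of the $\alpha$-invariant, Futaki's eigenvalue inequality, and the existence of Chen's smooth $\e$-geodesics. Each is stated where it is used. No result of \cite{Tak19}, \cite{HN19} or \cite{DR17} is assumed.

Section \ref{PRE} contains the estimates, the proof of Theorem \ref{COE}, and the solution of a single step of \eqref{CRI}. Section \ref{ITE} proves Theorems \ref{NFC} and \ref{PFC}.

\section{Preliminaries}\label{PRE}

\subsection{Energy functionals on the space of K\"ahler potentials}\label{EF}

To treat the CKE system and the steps of \eqref{CRI} together, we allow a twisting form $\alpha$, either zero or K\"ahler, with $2\pi\lambda c_1(X)=\sum_i\Omega_i+[\alpha]$. We put $G:=\Aut_0(X)$ if $\lambda=1$ and $\alpha=0$, and let $G$ be trivial in all other cases.

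Fix K\"ahler metrics $\omega_i\in\Omega_i$, and let $\mu$ be the volume form of mass one with $\Ric(\mu)=\lambda(\sum_i\omega_i+\alpha)$. Set
\[
\cH_i:=\{u\in C^\infty(X;\R)\mid\omega_u:=\omega_i+\dd u>0\},\qquad\cH:=\prod_i\cH_i.
\]
A function, or a tuple of functions, is \emph{normalized} if it has mean zero with respect to $\mu$. For $u\in\cH_i$ and $\bphi=(\phi_i)\in\cH$ we write
\[
\MA_i(u):=\frac{\omega_u^n}{\Omega_i^n},\qquad
\Sigma\bphi:=\sum_i\phi_i,\qquad
\mu_\bphi:=\frac{e^{-\lambda\Sigma\bphi}\mu}{\int_Xe^{-\lambda\Sigma\bphi}\mu}.
\]
Thus $\Ric(\mu_\bphi)=\lambda(\sum_i\omega_{\phi_i}+\alpha)$. The Monge-Amp\`ere energy and the Ding functional are defined by
\begin{gather*}
E_i(u):=\frac1{(n+1)\Omega_i^n}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega_i^{n-j},\qquad\bE(\bphi):=\sum_iE_i(\phi_i),\\
\bL(\bphi):=-\lambda\log\int_Xe^{-\lambda\Sigma\bphi}\mu,\qquad\bD:=\bL-\bE.
\end{gather*}
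The differentials of $\bE$ and $\bL$ in the $i$-th variable are $\MA_i(\phi_i)$ and $\mu_\bphi$. Hence $\bphi$ is a critical point of $\bD$ if and only if
\begin{equation}\label{EL}
\MA_i(\phi_i)=\mu_\bphi,\qquad i=1,\dots,k.
\end{equation}
For $\alpha=0$ this is the CKE system.

We measure the separation of two tuples by
\begin{align*}
\bJ(\bpsi,\bphi)&:=\sum_i\int_X(\phi_i-\psi_i)\MA_i(\psi_i)-\bE(\bphi)+\bE(\bpsi),\\
d(\bpsi,\bphi)&:=\sum_i\sup_X(\phi_i-\psi_i)-\bE(\bphi)+\bE(\bpsi).
\end{align*}
The function $d$ is not symmetric, but it evidently satisfies the triangle inequality. The function $\bJ(\bpsi,\cdot)$ is Aubin's functional with base point $\bpsi$. For $\bJ(\bphi):=\bJ(0,\bphi)$, integration by parts gives the familiar formula
\begin{equation}\label{Jf}
\bJ(\bphi)=\sum_i\frac1{\Omega_i^n}\sum_{j=0}^{n-1}\frac{n-j}{n+1}\int_X\sqrt{-1}\partial\phi_i\wedge\bp\phi_i\wedge\omega_{\phi_i}^j\wedge\omega_i^{n-1-j},
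\end{equation}
and likewise for any base point. By \cite[Proposition 2.1]{Tia87} there are $a,C>0$ with
\begin{equation}\label{alpha}
\int_Xe^{-a(u-\sup u)}\mu\leq C,\qquad u\in\cH_i.
\end{equation}
By Jensen's inequality, $\sup u$ then exceeds the mean of $u$ for any fixed volume form by a bounded amount. Therefore
\begin{equation}\label{Jd}
0\leq\bJ(\bpsi,\bphi)\leq d(\bpsi,\bphi)\leq\bJ(\bpsi,\bphi)+C_\bpsi.
\end{equation}

The functionals $\bD$, $\bJ$, $d$ are unchanged when constants are added to the potentials. A change of the reference metrics alters $\bD$ by a constant, while $\bJ(\cdot,\cdot)$ and $d$ depend only on the two tuples of metrics. For $g\in G$, let $g.\bphi$ be the normalized potential of $(g^*\omega_{\phi_i})$. Since $\bJ(\cdot,\cdot)$ and $d$ are invariant under simultaneous pullback, we may set
\[
\bJ_G(\bphi):=\inf_{g\in G}\bJ(g.\bphi)=\inf_{g\in G}\bJ(g.0,\bphi),\qquad
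d_G(\bphi):=\inf_{g\in G}d(0,g.\bphi)=\inf_{g\in G}d(g.0,\bphi).
\]

Finally, \emph{$\bD$ is $G$-invariant if it is bounded below or has a critical point}. Indeed, $\mu_{g.\bphi}=g^*\mu_\bphi$, so the differential of $\bD$ is invariant and $\bD(g.\bphi)-\bD(\bphi)$ is independent of $\bphi$. In the first case, taking infima shows that this constant is zero. In the second, $\bD$ is constant on the orbit of the critical point, because this orbit is connected and consists of critical points.

\subsection{A priori estimates and existence of minimizers}

The first lemma is a known form of Skoda's uniform integrability theorem \cite{Zer01,BBGZ13}. We prove it by the auxiliary equation method of Guo, Phong and Tong \cite{GPT23}.

\begin{lem}\label{int}
For all $p,A>0$, the integral $\int_Xe^{p|\Sigma\bphi|}\mu$ is uniformly bounded over normalized $\bphi\in\cH$ with $\bJ(\bphi)\leq A$.
\end{lem}

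\begin{proof}
Put $u:=\phi_i-\sup\phi_i$. Since $0\leq\sup\phi_i\leq C$, H\"older's inequality reduces the claim to bounding $\int_Xe^{-pu}\mu$ for each $i$ and each $p\geq a$. Every term of $E_i(u)$ is nonpositive, so by \eqref{Jd}
\[
B:=\int_X(1-u)\MA_i(u)\leq1+(n+1)\,d(0,\bphi)\leq C.
\]
By Yau's theorem \cite{Yau78}, every smooth volume form of mass one is $\MA_i(v)$ for some $v\in\cH_i$, unique up to a constant. Solve $\MA_i(v)=B^{-1}(1-u)\MA_i(u)$ with $\sup v=0$, and put $\e:=a/p\leq1$. At a minimum point of $u-\e v$ we have $\omega_u\geq\e\omega_v$, and so $1-u\leq B\e^{-n}$. As $v\leq0$, it follows that $u-\e v\geq-B\e^{-n}$ at this point, hence everywhere. Now apply \eqref{alpha} to $v$.
\end{proof}

\begin{lem}\label{smooth}
Let $\bphi\in\cH$ and $u\in\cH_i$ be normalized, with $\MA_i(u)=\mu_\bphi$.
\begin{enumerate}
\item A bound on $\bJ(\bphi)$ gives a bound on $\|u\|_{C^0}$.
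\item For each integer $r\geq0$, a bound on $\|\bphi\|_{C^r}$ gives bounds $\|u\|_{C^{r+1}}\leq C$ and $C^{-1}\omega_i\leq\omega_u\leq C\omega_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Jensen's inequality gives $\mu_\bphi\leq e^{|\Sigma\bphi|}\mu$. By Lemma \ref{int}, $\omega_u^n/\omega_i^n$ is bounded in every $L^p$. Such a bound for one $p>n$ controls the oscillation of $u$, by Yau's $C^0$-estimate (even $p>1$ suffices \cite{Kol98}).

(2) Now $u$ is bounded, and $\omega_u^n/\omega_i^n$ lies between two positive constants. So at any point, an upper bound for either $\Tr_{\omega_u}\omega_i$ or $\Tr_{\omega_i}\omega_u$ makes the two metrics uniformly equivalent there. Let $\tau$ be the first trace if $\lambda=1$, and the second if $\lambda=-1$. Since $\lambda\Ric(\omega_u)\geq0$, the Chern-Lu inequality in the first case and the Aubin-Yau inequality in the second (see \cite[Section 7]{Rub14}) give
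\[
\Delta_{\omega_u}\log\tau\geq-K\Tr_{\omega_u}\omega_i,
\]
where $K\geq0$ depends only on the curvature of $\omega_i$. Consequently
\[
\Delta_{\omega_u}\big(\log\tau-(K+1)u\big)\geq\Tr_{\omega_u}\omega_i-n(K+1).
\]
Thus $\tau$ is bounded at a maximum point of $\log\tau-(K+1)u$, and hence everywhere. This gives the equivalence of the metrics, and the resulting Laplacian bound controls $\|u\|_{C^1}$. If $r\geq1$, the density is also bounded in $C^{r-1,\beta}$ for $0<\beta<1$. The Evans-Krylov estimate for a bounded Laplacian and a positive H\"older density \cite{Wan12} bounds $u$ in some $C^{2,\beta}$, and the Schauder estimates bound it in $C^{r+1,\beta}$.
\end{proof}

To produce minimizers, we smooth a minimizing sequence with Rubinstein's inverse Ricci operator \cite{Rub08}.

\begin{prop}\label{exist}
If $\lambda=1$ and $\bD\geq\delta\bJ_G-C$ with $\delta>0$, then $\bD$ has a minimizer in $\cH$.
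\end{prop}

\begin{proof}
Let $T\bphi=\bpsi$ be the normalized solution of $\MA_i(\psi_i)=\mu_\bphi$, $i=1,\dots,k$. By Jensen's inequality and $\bJ(\bpsi,\bphi)\geq0$,
\[
\bL(\bpsi)-\bL(\bphi)\leq\int_X\Sigma(\bpsi-\bphi)\,\mu_\bphi=\sum_i\int_X(\psi_i-\phi_i)\MA_i(\psi_i)\leq\bE(\bpsi)-\bE(\bphi).
\]
So $\bD\circ T\leq\bD$. Being bounded below, $\bD$ is $G$-invariant. It therefore has a normalized minimizing sequence $\bphi^m$ with $\bJ(\bphi^m)$ bounded. The sequence $T^5\bphi^m$ is again minimizing. By Lemma \ref{smooth} it is bounded in $C^4$, with uniformly positive metrics. A subsequence converges in $C^3$, and by density the limit minimizes $\bD$ among tuples of $C^3$ K\"ahler potentials. It thus solves \eqref{EL}, and is smooth by Schauder theory.
\end{proof}

\subsection{Coercivity from a Poincar\'e inequality}

We use Futaki's inequality \cite[Theorem 2.4.3]{Fut88}, a consequence of the Bochner formula. Let $\nu$ be a volume form of mass one with $\Theta:=\Ric(\nu)>0$. Then every real $s\in W^{1,2}$ satisfies
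\begin{equation}\label{Fut}
\Var_\nu(s):=\int_Xs^2\nu-\Big(\int_Xs\,\nu\Big)^2\leq\int_X|\bp s|_\Theta^2\,\nu.
\end{equation}
If equality holds, then $s$ minus its mean lies in the eigenspace of the weighted Laplacian for the eigenvalue one. In that case $s$ is smooth, and the $(1,0)$-vector field $V$ defined by $\iota_V\Theta=\sqrt{-1}\bp s$ is holomorphic. The coupled version, for which compare \cite[Theorem 3.3]{FZ21}, follows by completing a square.

\begin{lem}\label{poin}
Let $\lambda=1$ and $\bphi\in\cH$. Every tuple $\bv$ of real $W^{1,2}$ functions satisfies
\[
\Var_{\mu_\bphi}(\Sigma\bv)\leq\sum_i\int_X|\bp v_i|^2_{\omega_{\phi_i}}\mu_\bphi.
\]
If equality holds, then $\bv$ is smooth, and some one-parameter subgroup $g_t$ of $G$ satisfies $\frac d{dt}\big|_{t=0}g_t^*\omega_{\phi_i}=\dd v_i$ for all $i$.
\end{lem}

\begin{proof}
Take $\nu=\mu_\bphi$ and $s=\Sigma\bv$ in \eqref{Fut}, so that $\Theta=\sum_i\omega_{\phi_i}+\alpha$. With $V$ defined as above, we have pointwise
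\[
\sum_i|\bp v_i|^2_{\omega_{\phi_i}}=|\bp s|_\Theta^2+|V|_\alpha^2+\sum_i\big|\sqrt{-1}\bp v_i-\iota_V\omega_{\phi_i}\big|^2_{\omega_{\phi_i}}.
\]
This proves the inequality. In case of equality, $V$ is holomorphic, $V=0$ if $\alpha>0$, and $\iota_V\omega_{\phi_i}=\sqrt{-1}\bp v_i$. Hence each $v_i$ is smooth, and by Cartan's formula the flow of $\operatorname{Re}V$ has the required property.
\end{proof}

The next proposition is the heart of the paper.

\begin{prop}\label{key}
If $\bpsi\in\cH$ is a critical point of $\bD$, there is $\delta>0$ such that
\[
\bD(\bphi)-\bD(\bpsi)\geq\delta\inf_{g\in G}\bJ(\bpsi,g.\bphi),\qquad\bphi\in\cH.
\]
In particular, if $G$ is trivial, then up to constants $\bpsi$ is the only minimizer and the only critical point of $\bD$.
\end{prop}

For the proof we take the metrics of $\bpsi$ as reference metrics. Then $\bpsi=0$, $\MA_i(0)=\mu$, $\bD(0)=0$, and $\bD$ is $G$-invariant. On normalized potentials, $\bJ=-\bE$ and $\bD=\bJ+\bL$. If $\lambda=-1$, Jensen's inequality gives $\bL\geq0$ on normalized potentials, and we are done. So we assume $\lambda=1$, and keep these conventions in the two lemmas below. The first is the local statement.

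\begin{lem}\label{local}
There are $r,\delta_0>0$ such that $\bD(\bphi)\geq\delta_0\bJ_G(\bphi)$ whenever $\bJ_G(\bphi)\leq r$.
\end{lem}

\begin{proof}
Let $W$ be the real Hilbert space of normalized tuples of $W^{1,2}$ functions, with $\|\bv\|^2:=\sum_i\int_X|\bp v_i|_{\omega_i}^2\mu$. Consider any normalized sequence $\bphi^m$ with $0<\e_m:=\bJ(\bphi^m)^{1/2}\to0$. The term $j=0$ of \eqref{Jf} shows that $\bv^m:=\bphi^m/\e_m$ is bounded in $W$. Passing to a subsequence, we have $\bv^m\to\bv$ weakly in $W$ and almost everywhere. We compute two limits.

First, the functions
\[
h_m:=\e_m^{-2}\big(e^{-\Sigma\bphi^m}-1+\Sigma\bphi^m\big)
\]
tend to $\frac12(\Sigma\bv)^2$ almost everywhere, and $0\leq h_m\leq(\Sigma\bv^m)^2e^{|\Sigma\bphi^m|}$. By the Sobolev and H\"older inequalities and Lemma \ref{int}, they are bounded in $L^p$ for some $p>1$, so their integrals converge. Since $\bL(\bphi^m)=-\log(1+\e_m^2\int_Xh_m\mu)$, we obtain
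\begin{equation}\label{lim1}
\e_m^{-2}\,\bD(\bphi^m)\longrightarrow1-\tfrac12\Var_\mu(\Sigma\bv).
\end{equation}
In particular $\bD\to0$ as $\bJ\to0$. By invariance, $\bD$ vanishes wherever $\bJ_G$ does.

Second, let $\bw(\e)=\e\bff+O(\e^2)$ be a smooth path of normalized potentials. Then $\MA_i(w_i(\e))=(1+\e\Delta_{\omega_i}f_i+O(\e^2))\mu$, and $\bJ(\bw(\e))=\frac12\e^2\|\bff\|^2+O(\e^3)$ by \eqref{Jf}. Insert these expansions in the identity
\[
\bJ(\bw,\bphi)=\bJ(\bphi)-\bJ(\bw)+\sum_i\int_X(\phi_i-w_i)\big(\MA_i(w_i)-\mu\big)
\]
for normalized potentials. This gives
\begin{equation}\label{lim2}
\e_m^{-2}\,\bJ(\bw(\e_m),\bphi^m)\longrightarrow1-\langle\bv,\bff\rangle+\tfrac12\|\bff\|^2.
\end{equation}
The left side is nonnegative. Taking $\bw(\e)=\e\bff$ with $\bff\in W$ smooth, and then letting $\bff\to\bv$ in $W$, we find $\|\bv\|^2\leq2$.

Now suppose the lemma is false. Then there are $\bphi^m$ with $0<\bJ_G(\bphi^m)\leq1/m$ and $\bD(\bphi^m)<\bJ_G(\bphi^m)/m$. Moving $\bphi^m$ in its orbit, we arrange that $\e_m^2=\bJ(\bphi^m)\leq2\bJ_G(\bphi^m)$. By \eqref{lim1} and Lemma \ref{poin},
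\[
2\leq\Var_\mu(\Sigma\bv)\leq\|\bv\|^2\leq2.
\]
So equality holds in Lemma \ref{poin}, and there is a one-parameter subgroup of $G$ with $g_\e.0=\e\bv+O(\e^2)$. For this path the limit in \eqref{lim2} is $1-\frac12\|\bv\|^2=0$. This contradicts
\[
\bJ(g_{\e_m}.0,\bphi^m)\geq\bJ_G(\bphi^m)\geq\e_m^2/2.\qedhere
\]
\end{proof}

The second lemma is the smooth case of Berndtsson's convexity \cite{Ber15}, in the form that we need. It too follows from Lemma \ref{poin}.

\begin{lem}\label{conv}
For $\bphi\in\cH$, $t\in(0,1)$ and $\eta>0$, there is $\bu\in\cH$ with
\[
d(0,\bu)\leq t\,d(0,\bphi)+\eta,\qquad d(\bu,\bphi)\leq(1-t)\,d(0,\bphi)+\eta,\qquad\bD(\bu)\leq t\,\bD(\bphi)+\eta.
\]
\end{lem}

\begin{proof}
Add constants so that $\sup\phi_i=0$; then $d(0,\bphi)=-\bE(\bphi)$. For small $\e>0$, Chen's theorem \cite[Lemma 7]{Che00}, with background metric $\omega_{\phi_i}$, provides a smooth path $u_i\colon[0,1]\to\cH_i$ from $0$ to $\phi_i$ such that
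\begin{equation}\label{geo}
\big(\ddot u_i-|\bp\dot u_i|^2_{\omega_{u_i}}\big)\MA_i(u_i)=\e\MA_i(\phi_i).
\end{equation}
The integral of the left side is $\frac{d^2}{dt^2}E_i(u_i)$. Hence
\begin{equation}\label{Eaff}
\bE(\bu(t))=t\,\bE(\bphi)-k\e\,t(1-t)/2.
\end{equation}
By \eqref{geo} and Lemma \ref{poin},
\[
\frac{d^2}{dt^2}\bL(\bu)=\int_X\Sigma\ddot\bu\,\mu_\bu-\Var_{\mu_\bu}(\Sigma\dot\bu)\geq0,
\]
so $\bL(\bu(t))\leq t\,\bL(\bphi)$.

We claim that $\phi_i-\e\leq u_i(t)\leq0$. The upper bound holds because $\ddot u_i\geq0$. For the lower bound, note that $u_i-\phi_i+\e t(1-t)$ is nonnegative at $t=0,1$. Suppose it had a minimum with $0<t<1$. Writing $t=\zeta+\bar\zeta$, its complex Hessian in $(\zeta,z)$ would be nonnegative there, that is,
\[
\begin{pmatrix}\ddot u_i&(\dot u_i)_{\bar q}\\(\dot u_i)_p&(\omega_{u_i})_{p\bar q}\end{pmatrix}\geq\begin{pmatrix}2\e&0\\0&(\omega_{\phi_i})_{p\bar q}\end{pmatrix}.
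\]
Taking determinants contradicts \eqref{geo}, and the claim follows. Together with \eqref{Eaff} and the bound on $\bL$, it gives the three inequalities for $\bu=\bu(t)$ once $k\e\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $r,\delta_0$ from Lemma \ref{local}. If normalized potentials $\bu$ satisfy $\bJ(\bu)\to0$, then $\bu\to0$ in $L^2$ by \eqref{Jf}. Hartogs' lemma gives $\sup u_i\to0$, so $d(0,\bu)=\bJ(\bu)+\sum_i\sup u_i\to0$. Hence there is $c>0$ such that $d_G\geq r/4$ implies $\bJ_G\geq c$. As $\bJ_G\leq d_G$, Lemma \ref{local} yields
\begin{equation}\label{ann}
\bD(\bu)\geq\delta_0c\qquad\text{whenever }r/4\leq d_G(\bu)\leq r.
\end{equation}

It remains to treat $\bphi$ with $\bJ_G(\bphi)>r$. Put $R:=d_G(\bphi)>r$ and $t:=r/(2R)$. Given $0<\eta\leq r/8$, move $\bphi$ in its orbit so that $d(0,\bphi)\leq R+\eta$, and take $\bu$ from Lemma \ref{conv}. By the triangle inequality,
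\[
r/2-2\eta\leq R-d(\bu,\bphi)\leq d_G(\bu)\leq d(0,\bu)\leq r/2+2\eta.
\]
So \eqref{ann} applies, and $\delta_0c\leq t\,\bD(\bphi)+\eta$. Letting $\eta\to0$, we conclude that
\[
\bD(\bphi)\geq\frac{2\delta_0c}{r}\,R\geq\frac{2\delta_0c}{r}\,\bJ_G(\bphi).
\]
For the last assertion, note that every critical point is now a minimizer, and that by \eqref{Jf} the functional $\bJ$ vanishes only on constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COE}]
Take $\alpha=0$. Coercivity implies existence by Proposition \ref{exist}. Conversely, let $\bpsi$ be CKE. By \eqref{Jd},
\[
\bJ(g.\bphi)\leq d(0,\bpsi)+d(\bpsi,g.\bphi)\leq\bJ(\bpsi,g.\bphi)+C
\]
for all $g$ and $\bphi$. So Proposition \ref{key} gives coercivity.
\end{proof}

\subsection{Twisted K\"ahler-Einstein metrics}

From now on the given problem has $\alpha=0$. The \emph{$i$-th slice} through $\bphi\in\cH$ is the set of $\bpsi\in\cH$ with $\psi_j=\phi_j$ for all $j\neq i$. A step of \eqref{CRI} consists in solving $\MA_i(\psi_i)=\mu_\bpsi$ on such a slice.

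\begin{lem}\label{step}
Suppose that $G$ is trivial and $\bD\geq\delta\bJ-C$ with $\delta>0$. On every $i$-th slice, the equation $\MA_i(\psi_i)=\mu_\bpsi$ has a solution. Up to constants, it is the only solution and the only minimizer of $\bD$ on the slice.
\end{lem}

\begin{proof}
Up to a constant, the restriction of $\bD$ to the slice is the Ding functional for the single class $\Omega_i$ and the twisting form $\sum_{j\neq i}\omega_{\phi_j}$. This functional is coercive, and its group in the sense of Section \ref{EF} is trivial. If $\lambda=1$, it has a critical point by Proposition \ref{exist}. If $\lambda=-1$, it has one by the Aubin-Yau theorem \cite{Aub78,Yau78}, which solves $\MA_i(u)=e^u\nu$ for every smooth volume form $\nu$. Now apply Proposition \ref{key}.
\end{proof}

\section{Coupled Ricci iteration}\label{ITE}

\subsection{General case}

As in \cite{Tak19}, we regard the iteration as minimizing $\bD$ in one variable at a time.

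\begin{prop}\label{gen}
Suppose that $G$ is trivial and $\bD\geq\delta\bJ-C$ with $\delta>0$. Then there is a unique CKE metric, and for every $\bomega_0$ the iteration \eqref{CRI} is well defined and converges to it in $C^\infty$.
\end{prop}

\begin{proof}
The iteration is well defined by Lemma \ref{step}. Let $\bphi^m$ be the normalized tuple of potentials after $m$ single steps, so that $\bphi^{k\ell}$ corresponds to $\bomega_\ell$. By the same lemma, $\bD(\bphi^m)$ is nonincreasing. Coercivity shows that it converges and that $\bJ(\bphi^m)$ is bounded.

For $m\geq k$ and each $i$ we have $\MA_i(\phi_i^m)=\mu_{\bphi^{m'}}$, where $m'\leq m$ is the last step at which the $i$-th entry was updated. So Lemma \ref{smooth} (1) bounds the whole sequence in $C^0$. Induction on $r$ with Lemma \ref{smooth} (2) bounds it in every $C^r$, with uniformly positive metrics.

Any sequence of indices $\ell\to\infty$ therefore has a subsequence along which $\bphi^{k\ell+i}\to\bpsi^i\in\cH$ smoothly for $i=0,\dots,k$. For $i\geq1$, the normalized tuples $\bpsi^{i-1}$ and $\bpsi^i$ lie on the same $i$-th slice, and
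\[
\MA_i(\psi^i_i)=\mu_{\bpsi^i},\qquad\bD(\bpsi^{i-1})=\bD(\bpsi^i).
\]
Lemma \ref{step} forces $\bpsi^{i-1}=\bpsi^i$. Thus $\bpsi^0$ solves all the equations \eqref{EL}. By Proposition \ref{key} it is their only normalized solution, so the full sequence converges to it.
\end{proof}

\subsection{Negative first Chern class}

\begin{proof}[Proof of Theorem \ref{NFC}]
Here $G$ is trivial by definition. For normalized $\bphi$, Jensen's inequality gives $\bL(\bphi)\geq0$, and hence
\[
\bD(\bphi)\geq-\bE(\bphi)=d(0,\bphi)-\sum_i\sup\phi_i\geq\bJ(\bphi)-C.
\]
So Proposition \ref{gen} applies.
\end{proof}

\subsection{Positive first Chern class}

\begin{proof}[Proof of Theorem \ref{PFC}]
Since $\Aut(X)$ is discrete, $G$ is trivial and $\bJ_G=\bJ$. Theorem \ref{COE} gives $\bD\geq\delta\bJ-C$, and Proposition \ref{gen} applies.
\end{proof}

\end{document}
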